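# One presentation for all nonmetacyclic regular dessins on $K_{2^e,2^f}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** K. Hu classified and counted the regular dessins on $K_{2^e,2^f}$ with nonmetacyclic automorphism group, using Janko's classification of bicyclic 2-groups. We give a short proof that uses no classification theorem. All these dessins come from one presentation, whose parameters satisfy two linear congruences. The enumeration and the reflexible, symmetric and circular classes are read off from it.

## 1. Introduction

Fix $e\ge f\ge1$ and put $M=2^{e-1}$, $N=2^{f-1}$. A *triple* is a group $G$ with specified elements $a,b$ such that
$$G=\langle a\rangle\langle b\rangle,\qquad \langle a\rangle\cap\langle b\rangle=1,\qquad |a|=2M,\quad |b|=2N.$$
Isomorphisms of triples preserve $a$ and $b$. The case $e<f$ follows by exchanging them. We write $x^y=y^{-1}xy$ and $[x,y]=x^{-1}x^y$.

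Isomorphism classes of triples correspond to orientation- and colour-preserving isomorphism classes of regular dessins on $K_{2^e,2^f}$ [4]. We use the standard dictionary.

- The dessin is *reflexible* when an automorphism of $G$ inverts both $a$ and $b$.
- It is *symmetric* when an automorphism exchanges $a$ and $b$.
- It is *circular* when its face boundaries are simple cycles. The vertices around one face are the cosets $\langle a\rangle(ba)^i$ and $\langle b\rangle(ba)^i$, so this means that $\langle ba\rangle$ meets both $\langle a\rangle$ and $\langle b\rangle$ trivially.
- Its *face order* is $\ell=|ba|$. Each face has $2\ell$ sides, and Euler's formula gives the genus $1+2MN-M-N-2MN/\ell$.

### Previous work

The symmetric nonmetacyclic triples were found by Du, Jones, Kwak, Nedela and Škoviera [2]. Hu [6, Theorem 1.1] classified and counted all nonmetacyclic triples and determined the reflexible, symmetric and circular ones. To my knowledge that is the only complete proof so far.

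Hu's proof splits according to whether $\Phi(G)$ is abelian. In the abelian case it solves a nonlinear system in six residues, obtaining three families and several boundary lists. In the nonabelian case it tests the groups of Janko's classification [8] for exact factorisations, obtaining three more families governed by a quadratic congruence. Existence, symmetry and circularity are treated separately in the two cases.

Fan, Shi and Wu [3] treat the case of cyclic $G'$. They also start from Janko's list, and count orbits of $\operatorname{Aut}(G)$ on generating pairs. The preprint [9] applies orbit counting when $G'$ has a cyclic subgroup of index two.

### What is new

The counts and the reflexibility criterion below are Hu's. What is new is the single presentation (2) and the proof. The proof uses neither Janko's theorems nor any result of [6]. Its only group-theoretic inputs are the three classical facts in Section 2.

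The classification, in Sections 3 and 4, needs no division into Frattini cases, no boundary lists and no quadratic congruence. Section 6 serves only to recover Hu's lists in their original coordinates.

### Statement

A *datum* $(L,Q,j,k,\alpha,\beta)$ consists of:

- a power of two $L$ with $2\le L\le N$;
- a unit $Q$ modulo $M$ and a unit $j$ modulo $N/L$, represented by odd integers, such that
$$L(Q+1)\equiv0\pmod M,\qquad Lj\equiv-2\pmod{N/L};\tag{1}$$
- an odd integer $k$ with $-1\le k\le L-3$;
- $\alpha,\beta\in\{0,1\}$, where $\alpha=0$ if $M=2$, and $\beta=0$ if $L=N$.

When $L=N$ there is just one residue $j$. With the abbreviations $w=b^{2L}$ and $z=c^{\alpha M/2}b^{\beta N}$, define
$$G=\bigl\langle b,c,t\ \bigm|\ b^{2N}=c^M=[c,w]=1,\ \ c^b=c^Qw^j,\ \ b^t=bc,\ \ c^t=c^{-1},\ \ t^2=z\bigr\rangle,\qquad a=b^kt.\tag{2}$$

**Theorem.**

**(A)** Formula (2) gives a bijection from data to isomorphism classes of nonmetacyclic triples.

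**(B)** The number of classes is
$$T(e,f)=\begin{cases}0,&f=1,\\ 1,&e=f=2,\\ 4,&f=2<e,\\ 16,&e=f=3,\\ 24,&f=3<e,\\ 2^{2e-2}+16,&e=f\ge4,\\ 3\cdot2^{2f-3}+16,&e>f\ge4.\end{cases}$$

**(C)** The dessin is reflexible if and only if $\Phi(G)$ is abelian, if and only if $Q^2\equiv1\pmod M$.

**(D)** It is symmetric if and only if $M=N$, $L=2$, $j\equiv-1\pmod{N/2}$ and $\beta=0$. This gives one class for $e=f=2$ and four for $e=f\ge3$. All of them are reflexible and circular, with $\ell=2^{1+\alpha}$.

**(E)** It is circular exactly in the following cases.

| | Conditions | $\ell$ |
|---|---|---|
| (i) | $k=-1$, $(\alpha,\beta)=(0,0)$ | $2$ |
| (ii) | $M=N$, $k=-1$, $(\alpha,\beta)=(1,0)$ | $4$ |
| (iii) | $M>N$, $k=-1$, $(\alpha,\beta)=(1,1)$ | $4$ |
| (iv) | $M>N=L\ge4$, $k=\frac N2-1$, $\frac N4(Q+1)\equiv(1-\alpha)\frac M2\pmod M$ | $4$ |
| (v) | $M>N$, $\frac N2\nmid k+1$, $Q+1$ is an odd multiple of $\frac{2M}N$ | $\frac{2N}{\gcd(N,k+1)}$ |

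The numbers of circular classes are as follows.

| Range | $\ell=2$ | $\ell=4$ | Each $\ell=8,16,\dots,N$ | Total |
|---|---|---|---|---|
| $e=f=2$ | $1$ | $0$ | $0$ | $1$ |
| $f=2<e$ | $2$ | $0$ | $0$ | $2$ |
| $e=f=3$ | $4$ | $4$ | $0$ | $8$ |
| $f=3<e$ | $6$ | $4$ | $0$ | $10$ |
| $e=f\ge4$ | $N+4$ | $N+4$ | $0$ | $2N+8$ |
| $e>f\ge4$ | $3N/2+4$ | $N+4$ | $\ell N/4$ | $N(N+1)/2+8$ |

**(F)** Every presentation in Hu's lists, restated in Section 6, defines a nonmetacyclic triple. Every nonmetacyclic triple occurs in those lists exactly once.

Three ideas are borrowed. Step 1 below is a form of Blackburn's criterion for metacyclicity [1]. A generator inverting the commutator appears in Janko's presentations [8]. Reading parameters from $[b,a]$, and testing circularity by comparing involutions, follow [6].

## 2. Tools

1. **Itô's theorem** [7]. A product of two abelian subgroups has abelian derived subgroup.
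2. **Burnside's basis theorem.** Elements generate a finite 2-group $G$ if and only if they span the elementary abelian group $G/\Phi(G)$. The group of a triple is noncyclic, so $a,b$ give a basis of $G/\Phi(G)\cong C_2^2$.
3. **Cyclic extensions** [5, Theorem 15.3.1]. Suppose $\sigma\in\operatorname{Aut}(H)$ fixes $h\in H$, and $\sigma^n$ is conjugation by $h$. Adjoining an element $g$ that acts as $\sigma$ and satisfies $g^n=h$ gives a group containing $H$ as a normal subgroup of index $n$.

Endomorphisms of an abelian group are written as exponents. Put $[n]_V=1+V+\dots+V^{n-1}$. If $g$ acts as $V$ on an abelian normal subgroup containing $d$, then
$$(gd)^n=g^nd^{[n]_V}.$$

Write $m\sim n$ when the integers $m,n$ have the same 2-adic valuation. For odd $q$, we have $[2n]_q=(1+q)[n]_{q^2}$, and $[n]_q$ is odd when $n$ is odd. Induction gives
$$[n]_q\sim n\quad\text{if }q\equiv1\ (\mathrm{mod}\ 4),\qquad\qquad [2n]_q\sim n(q+1)\quad\text{for all odd }q.\tag{3}$$

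Since $b^{2N}=1$, we replace $k$ by $k+2N$ whenever a positive exponent is needed.

## 3. Every nonmetacyclic triple satisfies (2)

Let $(G,a,b)$ be a nonmetacyclic triple. Put $D=G'$ and $c=[b,a]$. The group $D$ is nontrivial, and it is abelian by Itô's theorem. Conjugations by elements of $G$ therefore generate a commutative subring $\Lambda$ of $\operatorname{End}(D)$. As $D$ is the normal closure of $c$, the map $\lambda\mapsto c^\lambda$ is a bijection $\Lambda\to D$.

Let $\mathfrak m$ be the ideal generated by $2$ and all $V-1$, where $V$ is a conjugation. These generators are nilpotent, since $(V-1)^{2^i}\equiv V^{2^i}-1\pmod{2\Lambda}$. Hence $\mathfrak m$ is nilpotent, $\Lambda/\mathfrak m=\mathbb F_2$, and $1+\mathfrak m$ consists of units.

Thus $D_1=\{c^\lambda:\lambda\in\mathfrak m\}$ is normal in $G$ and has index two in $D$. Every element of $D\setminus D_1$ has normal closure $D$.

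**Step 1. If $g\notin\Phi(G)$, then $\langle g\rangle\cap D\le D_1$.**

Suppose that $g^n\in D\setminus D_1$. Then $n$ is even, because $D\le\Phi(G)$. The element $g^n$ generates $D$ as a $\Lambda$-module, so $g$ centralises $D$.

Choose $h$ with $G=\langle g,h\rangle$. Then $[g^n,h]=[g,h]^n\in\Phi(D)$, so $g^n$ is central modulo $\Phi(D)$. It follows that $D=\langle g^n\rangle\Phi(D)$, and hence $D=\langle g^n\rangle$. Now $\langle g\rangle$ is normal with cyclic quotient, a contradiction.

**Step 2. The parameters $L$ and $k$.**

Write $c$ as a positive power of $a$ times a positive power of $b$. Thus $c=a^{ni}b^{nl}$, where $n$ is a power of two and $i,l$ are not both even. Modulo $D_1$ the element $c$ is central of order two, so
$$(a^ib^l)^n\equiv c^{\,1+il\binom n2}\pmod{D_1}.$$
By Step 1, $il\binom n2$ is odd. Therefore $n=2$ and
$$c=a^{2i}b^{2l}\qquad\text{with }i,l\text{ odd}.\tag{4}$$
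In particular $a^2\equiv b^{2k}\pmod D$ for some odd $k$.

Let $2L$ be the order of $b$ modulo $D$. If $L=1$, then $a^2,b^2\in D_1$ by Step 1, contradicting (4). So $2\le L\le N$. The integer $k$ is unique modulo $L$, and we choose $-1\le k\le L-3$.

**Step 3. The subgroup $W=\langle b\rangle\cap D$ is normal.**

Put $t=b^{-k}a$, $z=t^2$ and $w=b^{2L}$, so that $W=\langle w\rangle$ has order $N/L$. By Step 1, $z,w\in D_1$. Let $Y,\tau\in\Lambda$ be the actions of $b,t$. We have $b^t=bc$, and computing $b^{t^2}=b^z$ in two ways gives
$$c^{1+\tau}=z^{1-Y}.\tag{5}$$
Hence $1+\tau$ is a multiple of $1-Y$ in $\Lambda$. Since $Y$ fixes $w$, it follows that $w^t=w^{-1}$. So $W$ is normal in $G=\langle b,t\rangle$. Also $w^t=(bc)^{2L}$, which gives
$$c^{[2L]_Y}=w^{-2}.\tag{6}$$

**Step 4. The group $D/W$ is cyclic of order $M$.**

The subgroup $\langle b\rangle D$ is proper and $t^2\in D$, so it has index two. Therefore $|D/W|=|\langle b\rangle D:\langle b\rangle|=M$.

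Write $M=2^m$. Since $\mathfrak m$ is nilpotent, applying it strictly decreases every nontrivial submodule. Hence $\mathfrak m^m$ annihilates $D/W$.

Write $a^2=b^{2k}d$ with $d\in D$. Then $a^M=b^{kM}d^{\,\nu}$, where
$$\nu=[M/2]_{Y^{2k}}=\prod_{i=1}^{m-1}\bigl(1+Y^{2^ik}\bigr).$$
Each factor has the form $1+V^2=2+(V-1)(V+1)$, which lies in $2+\mathfrak m^2$. Thus $\nu\in 2^{m-1}+\mathfrak m^m$, and
$$a^M\in b^{kM}d^{M/2}W.$$
But $a^M\notin\langle b\rangle$, so $d^{M/2}\notin W$. Hence $d$ generates $D/W$. So does $c$, because every subgroup of this cyclic group is normal in $G/W$.

**Step 5. The action of $b$.**

By Step 4, $c^b=c^Qw^j$ for some integers $Q,j$ with $Q$ odd. Reading (6) modulo $W$ gives $M\mid[2L]_Q$. By (3), this is the first congruence in (1).

As $|w|$ divides $M/L$, we get $w^Q=w^{-1}$. Consequently $c^{b^2}=c^{Q^2}$, that is, $Y^2=Q^2$. So $c^{Y^i}$ equals $c^{Q^i}$ for even $i$ and $c^{Q^i}w^j$ for odd $i$. Hence
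$$c^{[n]_Y}=c^{[n]_Q}\,w^{j\lfloor n/2\rfloor}.\tag{7}$$
Now (6) says $w^{Lj}=w^{-2}$, the second congruence in (1).

Next, $1=a^{2M}=d^{[M]_{Q^{2k}}}$, so $d^M=1$ by (3). Therefore $D=\langle d\rangle W$ has exponent $M$. It follows that $|c|=M$ and $D=\langle c\rangle\times W$.

**Step 6. The action of $t$.**

We now have $D_1=\langle c^2,w\rangle$, so $z\in c^{2i}W$ for some $i$. Equation (5) becomes $1+\tau=2i(1-Y)$. Apply this to $z$, which is fixed by $\tau$:
$$(z^2)^{1-i(1-Y)}=1.$$
The exponent is a unit, so $z^2=1$. Since $z\in\langle c^2\rangle\times W$, we have $z=c^{\alpha M/2}b^{\beta N}$ with $\alpha,\beta$ as in a datum.

This element commutes with $b$, because $w^{M/2}=1$. By (5), $c^t=c^{-1}$. Finally, $\langle c,w^j\rangle$ is normal and so equals $D$. Thus $j$ is a unit modulo $N/L$.

We have found a datum for which all the relations (2) hold. ∎

## 4. Proof of (A) and (B)

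**The group (2) has order $4MN$.** Fix a datum. In (2), the subgroup $\langle c,w\rangle$ has order at most $MN/L$ and is normalised by $b$. So $\langle b,c\rangle$ has order at most $2MN$. It has index at most two, and therefore $|G|\le4MN$.

For the reverse inequality, start with $D=\langle c\rangle\times\langle w\rangle\cong C_M\times C_{N/L}$ and its automorphism
$$Y:\ c\mapsto c^Qw^j,\quad w\mapsto w.$$
As in Step 5, the first congruence in (1) gives $Y^2=Q^2$ and (7). Then (1), (3) and (7) give (6). Applying $Y-1$ to (6) shows that $Y^{2L}=1$. We may therefore adjoin $b$, acting as $Y$, with $b^{2L}=w$. This gives a group $H$ of order $2MN$.

The element $bc$ also acts as $Y$, and $(bc)^{2L}=w^{-1}$ by (6). So inversion on $D$, together with $b\mapsto bc$, defines an automorphism of $H$ whose square is the identity. It fixes the central element $z$. Adjoin $t$, acting as this automorphism, with $t^2=z$. The result has order $4MN$ and satisfies (2).

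**It is a triple.** The construction shows that $|b|=2N$ and $\langle b\rangle\cap\langle c\rangle=1$. It also shows that $t$ inverts $D$ and that $z$ is central. Since $j$ is a unit, $G'=D$. Hence
$$\Phi(G)=\langle b^2\rangle\ltimes\langle c\rangle,\qquad c^{b^2}=c^{Q^2}.$$
From (7) and (3) we obtain, for $n\ge0$,
$$(b^nt)^2=b^n(bc)^nz=b^{2n}c^{[n]_Q}w^{j\lfloor n/2\rfloor}z,\tag{8}$$
$$(b^{2u}c^v)^n=b^{2un}c^{vn'}\qquad\text{for some }n'\sim n.\tag{9}$$
By (8), $a^2=b^{2\kappa}c^\xi$ with $\kappa\equiv k\pmod L$ and $\xi$ odd. Then (9) gives
$$a^{2M}=1,\qquad a^M=b^Mc^{M/2},\qquad \langle a^{2L},b^{2L}\rangle=\langle c^L,w\rangle.\tag{10}$$
So $|a|=2M$, and the involution of $\langle a\rangle$ is not in $\langle b\rangle$. Thus $\langle a\rangle\cap\langle b\rangle=1$, and $G=\langle a\rangle\langle b\rangle$ by counting.

**It is nonmetacyclic.** Modulo $\langle c^2,w\rangle$, the subgroup $\langle b^2,c,t\rangle$ is $C_L\times C_2\times C_2$. This needs three generators, whereas every section of a metacyclic group needs at most two.

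**The triple determines the datum.** We have $c=[b,a]$, and $2L$ is the order of $b$ modulo $G'$. The element $c^b$ determines $Q$ and $j$. The congruence $a^2\equiv b^{2k}\pmod{G'}$ determines $k$. Finally $(b^{-k}a)^2$ determines $\alpha$ and $\beta$.

By Section 3, every nonmetacyclic triple is a quotient of some triple (2). The two are isomorphic because their orders agree. This proves (A).

**The count.** The second congruence in (1) forces $\gcd(L,N/L)\le2$. The numbers of choices are therefore as follows.

| $L$ | Range | $Q$ | $j$ | $k$ | $(\alpha,\beta)$ | Product |
|---|---|---|---|---|---|---|
| $N$ | $N\ge2$ | $\min(N,M/2)$ | $1$ | $N/2$ | $2$ | $N\min(N,M/2)$ |
| $N/2$ | $N\ge4$ | $N/2$ | $1$ | $N/4$ | $4$ | $N^2/2$ |
| $2$ | $N\ge8$ | $2$ | $2$ | $1$ | $4$ | $16$ |

The only exception is $M=N=2$, where $\alpha=0$ and there is one datum. Adding the rows proves (B). ∎

## 5. Reflexible, symmetric and circular dessins

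### Proof of (C)

By Section 4, $\Phi(G)$ is abelian exactly when $Q^2\equiv1\pmod M$.

An automorphism inverting $b$ preserves $D$ and $\langle w\rangle$. It forces $b$ and $b^{-1}$ to act alike on the cyclic group $D/\langle w\rangle$. So reflexibility implies $Q^2\equiv1\pmod M$.

Conversely, let $Q^2\equiv1\pmod M$, so that $Y^2=1$. Consider the substitution
$$(b,c,t)\mapsto(b^{-1},c^{-Y},t^{-1}).$$
On $c$ and $w$ it agrees with $-Y$, which commutes with $Y=Y^{-1}$ and fixes $z$. Moreover $(b^{-1})^{t^{-1}}=(bc)^{-1}=b^{-1}c^{-Y}$. So it preserves (2) and defines an automorphism. This sends $a$ to $b^{-k}t^{-1}=(a^{-1})^{b^k}$. Following it by conjugation by $b^{-k}$ inverts both $a$ and $b$. ∎

### Proof of (D)

Symmetry requires $M=N$. By (10), the group $D/\langle a^{2L},b^{2L}\rangle$ is cyclic of order $L$. On it $b$ acts as $Q$ and $a$ acts as $-Q^k$. An automorphism exchanging $a$ and $b$ forces $Q\equiv-Q^k\pmod L$. As $Q^k\equiv Q\pmod4$, this requires $L=2$.

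So let $M=N$ and $L=2$. Then $k=-1$, $t=ba$ and $Q\equiv-1\pmod{M/2}$. In particular $Y^2=1$ and $\Phi(G)$ is abelian. From $a^2=b^{-1}(bc)^{-1}z=c^{-Y}b^{-2}z$ and (1) we get $a^4=c^2w$. The dessin is thus symmetric exactly when the substitution
$$(b,c,t,w)\mapsto(a,\ c^{-1},\ ab,\ c^2w)$$
preserves (2). Only two relations are not automatic.

- Since $a$ acts as $-Y$, the relation $c^b=c^Qw^j$ becomes $c^Qw^j=c^{2j-Q}w^j$. This says $j\equiv Q\equiv-1\pmod{M/2}$.
- Since $z$ is central, $(ab)^2=(ba)^2=z$. By (10), the relation $t^2=z$ becomes $z=zc^{\beta M/2}$. This says $\beta=0$.

The free parameters $Q,\alpha$ give one class for $M=2$ and four for $M\ge4$. They are reflexible by (C), and circular by cases (i) and (ii) of (E). ∎

### Proof of (E)

Two nontrivial cyclic 2-groups meet trivially exactly when their involutions differ. By (10), the dessin is therefore circular exactly when the involution of $\langle ba\rangle$ is neither $b^N$ nor
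$$a^M=\begin{cases}b^Nc^{M/2},&M=N,\\ c^{M/2},&M>N.\end{cases}$$
If $k=-1$, then $ba=t\notin\Phi(G)$ and $(ba)^2=z$. This gives (i)–(iii).

Otherwise $k+1=2h$ with $0<2h<L$. Then $w\in\langle b^{8h}\rangle$, so (8) gives
$$(ba)^2=b^{2u}c^v,\qquad u\sim2h,\qquad v=[2h]_Q+\alpha M/2.$$
Put $n=|b^{2u}|=N/\gcd(N,2h)$, so that $n\ge2$. By (9), $\ell=2\max(n,|c^v|)$, and the involution of $\langle ba\rangle$ is
$$b^N\ \text{ if }|c^v|<n,\qquad b^Nc^{M/2}\ \text{ if }|c^v|=n,\qquad c^{M/2}\ \text{ if }|c^v|>n.$$

Recall that $[2h]_Q\sim h(Q+1)$. If $M=N$, this gives $|c^v|\le n$, and the dessin is not circular. If $M>N$, it is circular exactly when $|c^v|=n$. There are two possibilities.

- If $n=2$, then $2h=N/2$ and $L=N$. The condition is $v\equiv M/2\pmod M$, which is (iv).
- If $n\ge4$, the term $\alpha M/2$ does not affect the condition. It reads $h(Q+1)\sim M/n$, that is, $Q+1\sim2M/N$. This is (v).

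For the counts, let $n_1$ and $n_2$ be the numbers of choices of $(L,Q,j)$ with $L=N$ and $L<N$ respectively. By the table in Section 4, $n_1=\min(N,M/2)$. Also $n_2$ is $0$, $2$ or $N/2+4$ according as $N=2$, $N=4$ or $N\ge8$.

Case (i) has $n_1+n_2$ members, and so does case (ii) when $M=N\ge4$. In their respective ranges, case (iii) has $n_2$ members and case (iv) has $N/2$. Indeed, (iv) allows one $\alpha$ for each $Q$ with $M\mid\frac N2(Q+1)$.

In case (v), fix a power of two $n$ with $4\le n\le N/2$. For each $L\in\{N,N/2\}$ there are $N/4$ choices of $Q$ and $Ln/(2N)$ choices of $k$, hence $n$ choices of $(k,\alpha,\beta)$. The total is $nN/2=\ell N/4$. These counts give the table in (E). ∎

## 6. Recovering Hu's lists

We restate [6, Theorems 3.7, 3.8 and 4.1] for $M\ge N\ge2$, with some letters renamed.

**The abelian list.** With $x=a^2$ and $y=b^2$, the relations are
$$x^M=y^N=[x,y]=1,\qquad y^a=x^Py^U,\qquad x^b=x^Ry^S,\qquad ba=x^py^qab.$$
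Here $R,p$ are odd modulo $M$, and $U,q$ are odd modulo $N$. The remaining exponents are $P=-(1+R)p$ and $S=(1+U)q$. One of the following must hold.

- **(I)** $R\equiv p\equiv-1\pmod{M/2}$ and $-U\equiv q\equiv1\pmod{N/2}$.
- **(II)** $8\le M\le2N$ and $R\equiv-U\equiv q\equiv1\pmod{M/2}$.
- **(III)** $N\ge8$, $R\equiv p\equiv-1\pmod{M/2}$ and $U\equiv1\pmod{N/2}$.

Hu's boundary lists are the cases $N\le4$.

**The nonabelian list.** Choose $Q_1$ modulo $M$ with $Q_1\equiv3\pmod4$ and $Q_1^2\not\equiv1\pmod M$. Choose an odd $\kappa$ with $0<\kappa<N$, and an odd $\xi$ modulo $M$ with
$$(Q_1-1)\xi^2+2\xi\equiv[2\kappa]_{Q_1}\pmod M.\tag{11}$$
Put $R_1=(1-Q_1)\xi-1$. With $\gamma=[r,s]$, the relations are
$$\gamma^M=1,\qquad\gamma^r=\omega\gamma^{Q_1},\qquad\gamma^s=\omega\gamma^{R_1},\qquad s^2=r^{2\kappa}\gamma^\xi,$$
together with one row of this table.

| Type | $(r,s)$ | Further relations | Restriction |
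|---|---|---|---|
| $\mathcal C_0$ | $(b,a)$ | $\omega=r^{2N}=1$ | $Q_1^N\equiv1\pmod M$ |
| $\mathcal L_0$ | $(b,a)$ | $\omega=r^N$ is central, $\omega^2=1$ | $N\ge4$, $Q_1^{N/2}\equiv1\pmod M$ |
| $\mathcal C_1$ | $(a,b)$ | $\omega=1$, $r^M=\gamma^{M/2}$ | $M=2N$ |

When $M=N$, each nonabelian entry is listed a second time with $a$ and $b$ exchanged.

### Proof of (F)

Each entry defines a group of order at most $4MN$. In the first list, $\langle x,y\rangle$ has order at most $MN$ and index at most four. In the second, $\langle r,\gamma\rangle$ has order at most $2MN$ and index at most two. So a triple satisfying the relations of an entry is presented by that entry.

It therefore suffices to show that there are $T(e,f)$ entries, and that every nonmetacyclic triple satisfies one. By (B), entries and isomorphism classes then correspond bijectively.

**The number of entries.** Put $\xi_0=[\kappa]_{Q_1}$. The difference of the two sides of (11) is
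$$(\xi-\xi_0)\bigl(2+(Q_1-1)(\xi+\xi_0)\bigr).$$
The second factor is $2$ modulo $4$, so (11) just says $\xi\equiv\xi_0\pmod{M/2}$. Each permitted $Q_1$ thus gives $N$ pairs $(\kappa,\xi)$.

For a power of two $n\ge2$, (3) gives $Q_1^n-1\sim n(Q_1+1)$. Hence, when $M\ge8$, there are $\min(n,M/4)-2$ choices of $Q_1$ with $Q_1^n\equiv1\pmod M$. There are none when $M\le4$. Counting (I)–(III) directly, the sizes of the two lists, abelian first, are as follows.

| | $M=N$ | $M=2N$ | $M\ge4N$ |
|---|---|---|---|
| $N=2$ | $1;\ 0$ | $4;\ 0$ | $4;\ 0$ |
| $N=4$ | $16;\ 0$ | $24;\ 0$ | $16;\ 8$ |
| $N\ge8$ | $8N+16;\ 4N(\frac N4-2)$ | $6N+16;\ 3N(\frac N2-2)$ | $4N+16;\ N(\frac{3N}2-4)$ |

Each pair sums to $T(e,f)$.

**Triples with $\Phi(G)$ abelian.** Here $\Phi(G)=\langle x\rangle\times\langle y\rangle$ and $Y^2=1$. So $ab$ inverts $D$, and $ba=abc=c^{-1}ab$. By (4), $c^{-1}=x^py^q$ with $p,q$ odd.

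Define $P,U,R,S$ by $y^a=x^Py^U$ and $x^b=x^Ry^S$. The identities $y^a=ycc^b$ and $x^b=x(cc^a)^{-1}$ give $P=-(1+R)p$ and $S=(1+U)q$. Since also $y^a=yc^{Q+1}y^{Lj}$,
$$R\equiv Q\pmod M,\qquad U\equiv1-(Q+1)q+Lj\pmod N.\tag{12}$$
By (8),
$$x=y^kc^{[k]_Q}w^{j(k-1)/2}z.\tag{13}$$

Suppose first that $Q\equiv-1\pmod{M/2}$. Then $[k]_Q\equiv1\pmod{M/2}$, and squaring (13) gives
$$x^{2(1+p)}=y^{2(k-q)+Lj(k-1)}.$$
Both sides must be trivial, so $p\equiv-1\pmod{M/2}$. If $L=2$, then $k\equiv-1\pmod N$ and $2j\equiv-2\pmod{N/2}$. These give $-U\equiv q\equiv1\pmod{N/2}$, which is (I). If $L\ge4$, then $N/2$ divides $L$, so $U\equiv1\pmod{N/2}$. This is (III) for $N\ge8$ and (I) for $N=4$.

Otherwise $Q^2\equiv1\pmod M$ forces $M\ge8$ and $Q\equiv1\pmod{M/2}$. By (1), $M\le2L\le2N$. Modulo $\langle x^{M/2},y^{M/2}\rangle$, equation (13) reads $x\equiv y^kc^k$. So $q\equiv1\pmod{M/2}$, and (12) gives (II).

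**Triples with $\Phi(G)$ nonabelian.** Here $Q^2\not\equiv1\pmod M$, so $L\ge4$ and $L\in\{N,N/2\}$. Thus $w$ is central, $w^2=1$, and
$$c^b=wc^Q,\qquad c^a=wc^{-Q^k}.$$
Take $\omega=w$. There are three cases.

- If $Q\equiv3\pmod4$, take $(r,s)=(b,a)$ and $(Q_1,R_1)=(Q,-Q^k)$. By (1), $Q^L\equiv1\pmod M$. The type is $\mathcal C_0$ for $L=N$ and $\mathcal L_0$ for $L=N/2$. Section 4 gives $a^2=b^{2\kappa}c^\xi$ with $\kappa$ odd.
- If $Q\equiv1\pmod4$ and $M=N$, then $a$ acts on $D/\langle a^{2L},b^{2L}\rangle$ as $-Q^k\equiv3\pmod4$. So the triple $(G,b,a)$ falls under the first case.
- If $Q\equiv1\pmod4$ and $M>N$, then (1) forces $M=2N=2L$. Take $(r,s)=(a,b)$ and $(Q_1,R_1)=(-Q^k,Q)$. We have $a^M=c^{M/2}$ by (10), and $b^2\in a^{2\kappa}\langle c\rangle$ where $\kappa k\equiv1\pmod N$. The type is $\mathcal C_1$.

It remains to check the conditions on $\xi$ and $R_1$. Work modulo $\langle\omega\rangle$, where $\gamma$ still has order $M$. Conjugating $r$ by $s^2=r^{2\kappa}\gamma^\xi$, and conjugating $s^2$ by $s$, give respectively
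$$1+R_1\equiv(1-Q_1)\xi,\qquad[2\kappa]_{Q_1}\equiv(1-R_1)\xi\pmod M.$$
Since $R_1\equiv1\pmod4$, the first congruence makes $\xi$ odd. Eliminating $R_1$ gives (11). This proves (F). ∎

### The special classes in Hu's coordinates

By (C), the first number of each pair in the last table counts the reflexible classes. The remaining classes form chiral pairs.

A symmetry exchanges $x,y$ and inverts $c$, so it forces $U=R$ and $q=-p$. By the count in (D), the symmetric classes are exactly the entries of (I) with $M=N$ that satisfy these two equations.

By (9), the involutions of $\Phi(G)$ are $a^M$, $b^N$ and $a^Mb^N$. So cases (i)–(iv) of (E) are the entries with $(ab)^2\in\{1,a^Mb^N\}$, or equivalently with $(ba)^2$ in that set. In the two lists, respectively,
$$(ab)^2=x^{1+p+Pq}y^{1+Uq},\qquad (rs)^2=r^{2(\kappa+1)}\omega\gamma^{\xi-R_1}.$$
Case (v) consists of the entries of types $\mathcal C_0$ and $\mathcal L_0$ with $M>N$, $\frac N2\nmid\kappa+1$, and $Q_1$ of order $N/2$ modulo $M$.

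## References

1. N. Blackburn, *On prime-power groups with two generators*, Proc. Cambridge Philos. Soc. 54 (1958), 327–337.
2. S. Du, G. Jones, J. H. Kwak, R. Nedela and M. Škoviera, *Regular embeddings of $K_{n,n}$ where $n$ is a power of 2. II: The non-metacyclic case*, European J. Combin. 31 (2010), 1946–1956. See also arXiv:1112.2376.
3. W. Fan, Y. Shi and Y. T. Wu, *Complete regular dessins and non-metacyclic bicyclic 2-groups with cyclic commutator subgroup*, arXiv:2610.39407 (2026).
4. Y.-Q. Feng, K. Hu, R. Nedela, M. Škoviera and N.-E. Wang, *Complete regular dessins and skew-morphisms of cyclic groups*, Ars Math. Contemp. 18 (2020), 289–307; arXiv:1806.07024.
5. M. Hall, Jr., *The Theory of Groups*, Macmillan, 1959.
6. K. Hu, *Regular dessins on $K_{2^e,2^f}$: the nonmetacyclic case*, arXiv:2610.22620 (2026).
7. N. Itô, *Über das Produkt von zwei abelschen Gruppen*, Math. Z. 62 (1955), 400–401.
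8. Z. Janko, *Finite 2-groups with exactly one nonmetacyclic maximal subgroup*, Israel J. Math. 166 (2008), 313–347.
9. *Complete regular dessins and non-metacyclic bicyclic 2-groups whose commutator subgroup contains a cyclic subgroup of index 2*, preprint, arXiv:2612.08937 (2026).
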